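\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PU}{\mathcal{P}(\mathcal{U})}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\bd}{\partial}

\title{Inverse monoids and immersions of arbitrary $CW$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Covering spaces of a $CW$-complex correspond to subgroups of its fundamental group. A parallel description of immersions, by closed inverse submonoids of an inverse monoid, is known for graphs, $2$-complexes and finite-dimensional $\Delta$-complexes. We prove it for every $CW$-complex, with no condition on the dimension or the attaching maps. The monoid is a quotient of the set of continuous loops, and it is described by one generator for each cell of positive dimension and two relations for each cell of dimension at least two. We then drop the requirement that cells go to cells. Topological immersions of regular, locally path-connected spaces are classified by the closed inverse submonoids that satisfy a local condition. Over a $CW$-complex, such a condition can be dispensed with if and only if the dimension is at most one.
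\end{abstract}

\maketitle

\section{Introduction}

A connected covering space is determined by the loops that lift to loops, and these form a subgroup of the fundamental group. For a map that is only locally injective, lifts of paths are still unique, but they need not exist, and homotopic paths may behave differently. Paths then act on the fibres by partial bijections, and the natural substitute for the fundamental group is an inverse monoid. We refer to Hatcher \cite{hatch} for $CW$-complexes and to Lawson \cite{law} for inverse monoids.

An \emph{immersion} $f\colon\D\to\C$ of $CW$-complexes will mean a locally injective continuous map that carries each open cell into an open cell of no larger dimension. We show that, for any $CW$-complex $\C$ and any vertex $v$, the connected immersions whose image contains $v$ correspond to the conjugacy classes of closed inverse submonoids of an inverse monoid $L(\C,v)$. The complex may be infinite-dimensional, it need not be locally finite, and its attaching maps are arbitrary continuous maps. In particular, the boundary of a cell need not be a union of cells, so there is no boundary word to read off. The main step is to prove that a finite word nevertheless exists which decides, for all immersions at once, whether the attaching map lifts.

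It is natural to ask for the same theorem for all \emph{topological immersions}, that is, continuous maps that embed a neighborhood of each point, with no reference to cells. We show that this holds over a connected $CW$-complex of dimension at most one and fails in every higher dimension, whichever inverse monoid is used. Two classifications survive, and they need no cell structure on either space. Topological immersions of regular, locally path-connected spaces correspond to the closed inverse submonoids satisfying a local condition. Once an open cover of the target is fixed, the immersions of Peano continua subordinate to it correspond to all the finitely generated closed inverse submonoids of a suitable monoid. For these two monoids we do not give presentations.

Section 2 contains the algebraic background and attaches an inverse category to any class of locally injective maps. Section 3 determines the local structure of immersions of $CW$-complexes, and Section 4 constructs the boundary words. The classification for $CW$-complexes is proved in Section 5 (Theorems \ref{pres}, \ref{main} and \ref{alg}), and topological immersions are treated in Section 6 (Theorems \ref{top}, \ref{peano} and \ref{sharp}). Section 7 discusses covers, the relation with earlier constructions, and examples.

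The classification of graph immersions by inverse monoids is due to Margolis and Meakin \cite{MM}, following the work of Stallings \cite{stall}. Meakin and Szak\'acs extended it to $2$-complexes, with the boundary of a $2$-cell read as an edge path \cite{MS1}, and then to finite-dimensional $\Delta$-complexes and maps commuting with the characteristic maps \cite{MS2}. The latter is the strongest earlier result known to us. The idea of recording a cell by an idempotent loop, and the form of the relations in Section 5, come from these two papers. Related classifications by categories of entrance or exit paths are due to Woolf \cite{woolf} and to Curry and Patel \cite{CP}; they require regularity of the stratification, which the cells of a general $CW$-complex do not have. Theorem \ref{top} uses the classical topology from the construction of covering spaces, in the spirit of Fox's spreads \cite{fox} and Brazas's semicoverings \cite{brazas}, and the proof of Theorem \ref{peano} is a continuous version of Stallings folding.

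\section{Inverse categories and closed inverse submonoids}

Morphisms and paths are multiplied from left to right. A small category $\mathcal I$ is \emph{inverse} if each morphism $m$ has a unique $m^{-1}$ with $mm^{-1}m=m$ and $m^{-1}mm^{-1}=m^{-1}$. The natural partial order is given by $m\le n$ if $m=mm^{-1}n$. It is compatible with products and inversion, and $men\le mn$ when $e$ is idempotent. The morphisms from an object $v$ to itself form an inverse monoid, the \emph{loop monoid} at $v$.

An inverse submonoid is \emph{closed} if it is upward closed. We write $\langle Z\rangle^\omega$ for the least closed inverse submonoid containing $Z$, and call it \emph{finitely generated} if $Z$ can be taken finite. Closed inverse submonoids $H,K$ of $M$ are \emph{conjugate} if $m^{-1}Hm\subseteq K$ and $mKm^{-1}\subseteq H$ for some $m\in M$.

An \emph{action} $Q$ of $\mathcal I$ is a functor to sets and partial bijections. We regard the sets $Q_v$ as disjoint and write $q\cdot m$ for the image of $q$. The action is \emph{transitive} if any point can be taken to any other. A \emph{morphism} of actions consists of maps $g\colon Q_v\to Q'_v$ with $g(q\cdot m)=g(q)\cdot m$ whenever $q\cdot m$ is defined. The stabilizer $\Stab(q)$ of $q\in Q_v$ is a closed inverse submonoid of the loop monoid at $v$. For monoids, the next result is Schein's theory of transitive representations \cite{schein}. We include the proof for categories.

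\begin{Prop}\label{schein}
Let $v$ be an object of an inverse category.

(a) Let $q\in Q_v$ and $q'\in Q'_v$, with $Q$ transitive. There is a morphism taking $q$ to $q'$ if and only if $\Stab(q)\subseteq\Stab(q')$.

(b) Every closed inverse submonoid $H$ of the loop monoid at $v$ is the stabilizer of a point in a transitive action.

(c) If $Q$ is transitive and $Q_v\ne\emptyset$, the stabilizers of the points of $Q_v$ form a conjugacy class.

(d) For coterminal $m,n$, we have $m\le n$ if and only if $mm^{-1}\le mn^{-1}$. If $m$ and $n$ act alike in every action, then $m=n$.
\end{Prop}

\begin{proof}
(a) Necessity is clear, so assume the inclusion. If $q\cdot m$ is defined, then $mm^{-1}$ fixes $q$ and hence $q'$, so $q'\cdot m$ is defined. If $q\cdot m=q\cdot n$, then $mn^{-1}$ fixes $q$ and hence $q'$, so $q'\cdot m=q'\cdot n$. Thus $q\cdot m\mapsto q'\cdot m$ is a morphism.

(b) Let $A$ be the set of morphisms $m$ from $v$ with $mm^{-1}\in H$. For coterminal $m,n\in A$ put $m\sim n$ if $mn^{-1}\in H$. This is an equivalence relation, since $mn^{-1}nk^{-1}\le mk^{-1}$. Set $[m]\cdot s=[ms]$ when $ms\in A$. If $m\sim n$ and $ms\in A$, then $h=(ms)(ns)^{-1}$ lies above $(mss^{-1}m^{-1})(mn^{-1})\in H$, and $(ns)(ns)^{-1}\ge h^{-1}h$. So the definition is independent of the representative. The map is injective because $(ms)(ns)^{-1}\le mn^{-1}$. As $mst\in A$ implies $ms\in A$, we obtain an action. It is transitive, and $\Stab([1])=H$.

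(c) Let $H=\Stab(q)$. If $q'=q\cdot m$, then $m$ conjugates $H$ and $\Stab(q')$. Conversely, suppose that $m^{-1}Hm\subseteq K$ and $mKm^{-1}\subseteq H$. Then $mm^{-1}\in H$, so $q'=q\cdot m$ is defined, and $K$ fixes $q'$. If $k$ fixes $q'$, then $mkm^{-1}\in H$, so $k\ge m^{-1}mkm^{-1}m\in K$. Hence $K=\Stab(q')$.

(d) If $m\le n$, then $mm^{-1}\le mn^{-1}$. Conversely, this inequality gives $m^{-1}\le m^{-1}mn^{-1}\le n^{-1}$. Now suppose that $m,n$ act alike, and use (b) to find a point with stabilizer $\{k:k\ge mm^{-1}\}$. It is fixed by $mn^{-1}$, so $m\le n$. By symmetry $m=n$.
\end{proof}

All spaces in this paper are Hausdorff, and $I=[0,1]$.

\begin{Lem}\label{unique}
Let $f\colon Y\to X$ be continuous and locally injective. Two lifts of a map from a connected space to $X$ are equal if they agree at one point.
\end{Lem}

\begin{proof}
The set where they agree is closed since $Y$ is Hausdorff, and open since $f$ is locally injective.
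\end{proof}

Let $\F$ be a class of locally injective continuous maps into $X$. Given $f\colon Y\to X$ in $\F$, a path $p$ in $X$ and a point $y$ over $p(0)$, let $y\cdot p$ be the end of the lift of $p$ at $y$, if that lift exists. This defines a partial bijection between fibres, whose inverse is defined by the reverse path $p^{-1}$. For coterminal paths write $p\approx q$ if they define the same partial bijection for every $f\in\F$. The classes form an inverse category $\Pi_\F(X)$ whose objects are the points of $X$. Here $p\le q$ means that $p$ always acts as a restriction of $q$. We denote the loop monoid at $x$ by $L_\F(X,x)$, and do not distinguish a path from its class. If $f(y)=x$, put
$$H(f,y)=\Stab(y)\subseteq L_\F(X,x).$$

Let $f\colon Y\to X$ and $f'\colon Y'\to X$ have path-connected domains. Write $(f,y)\preceq(f',y')$ if there is a continuous $g$ with $f'g=f$ and $g(y)=y'$. The maps, or pointed maps, are \emph{equivalent} if there is such a $g$ which is a homeomorphism; in the unpointed case the condition $g(y)=y'$ is omitted. Clearly $(f,y)\preceq(f',y')$ implies $H(f,y)\subseteq H(f',y')$. The following is a partial converse.

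\begin{Lem}\label{function}
If $H(f,y)\subseteq H(f',y')$, there is a function $g\colon Y\to Y'$ with $f'g=f$ and $g(y)=y'$ such that $g\lambda$ is continuous for every path $\lambda$ in $Y$.
\end{Lem}

\begin{proof}
Take the morphism of actions $g$ given by Proposition \ref{schein}(a). Then $f\lambda$ has a lift at $g(\lambda(0))$, and its value at $t$ is $g(\lambda(0))\cdot f\lambda|_{[0,t]}=g(\lambda(t))$.
\end{proof}

We say that $\F$ is \emph{classified by} a set $\mathcal H$ of closed inverse submonoids of $L_\F(X,x)$ if two conditions hold. First, $\mathcal H$ is the set of all $H(f,y)$, where $f\in\F$ has path-connected domain and $f(y)=x$. Second, for such maps, $H(f,y)\subseteq H(f',y')$ implies $(f,y)\preceq(f',y')$. In that case Lemma \ref{unique} shows that $H(f,y)$ determines $(f,y)$ up to equivalence. By Proposition \ref{schein}(c), the unpointed maps $f$ and $f'$ are then equivalent if and only if $H(f,y)$ and $H(f',y')$ are conjugate.

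\section{Immersions of $CW$-complexes}

Cells are open, and the $n$-skeleton of $\C$ is $\C^n$. Each cell $c$ has a characteristic map $\chi_c\colon B_c\to\C$ defined on a closed unit ball, an attaching map $\varphi_c=\chi_c|_{\bd B_c}$, and a center $o_c=\chi_c(0)$. The $0$-ball is its own interior. Call $f\colon\D\to\C$ \emph{strict} if each cell $d$ is mapped onto a cell $f(d)$ of the same dimension and $f\chi_d=\chi_{f(d)}$. Strict maps are continuous. Strictness is a hypothesis in \cite{MS2}, but for immersions it can always be arranged.

\begin{Lem}\label{strict}
If $f\colon\D\to\C$ is an immersion, the characteristic maps of $\D$ can be chosen so that $f$ is strict.
\end{Lem}

\begin{proof}
Let $d$ be an $n$-cell with $n\ge1$, and let $f(d)\subseteq c$. By invariance of domain, $c$ has dimension $n$ and $f|_d\colon d\to c$ is a local homeomorphism. It is proper, because $\overline d$ is compact and $f(\overline d\setminus d)\subseteq\C^{n-1}$. So it is a covering, and hence a homeomorphism.

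Define $\chi_d=(f|_d)^{-1}\chi_c$ on the interior of $B_c$. The set of cluster values of $\chi_d$ at $z\in\bd B_c$ is the intersection of the closures of $\chi_d(\{z':|z'|<1,\ |z'-z|<\epsilon\})$ over $\epsilon>0$. These are nested compact connected subsets of $\overline d$, so their intersection is nonempty and connected. It lies in the discrete set $f^{-1}(\chi_c(z))$, so it is a single point. Thus $\chi_d$ has a limit in the compact space $\overline d$ at every boundary point, and extends continuously to a lift of $\chi_c$. The extension maps $\bd B_c$ into $\overline d\setminus d$, so it is a characteristic map.
\end{proof}

From now on immersions of complexes are taken to be strict. For a cell $c$ of positive dimension, $z\in\bd B_c$ and $0<t<1$, put $\pi(\chi_c(tz))=\chi_c(z)$. Thus $\pi$ is defined except at centers. The \emph{trail} of $x$ is the finite sequence $x,\pi(x),\pi^2(x),\dots$, whose terms lie in cells of decreasing dimension. The \emph{star} $U_c$ of $c$ is the set of points whose trail meets $c$. It is a variant of the neighborhoods in the Appendix of \cite{hatch}.

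If $e\ne c$ and $\dim e\le\dim c$, then $\chi_e^{-1}(U_c)$ is empty, while $\chi_c^{-1}(U_c)$ is the open ball. If $\dim e>\dim c$, then
$$\chi_e^{-1}(U_c)=\{tz: 0<t\le1,\ z\in\varphi_e^{-1}(U_c)\}.$$
Induction on skeleta shows that $U_c$ is open. The stars cover $\C$, and distinct cells of equal dimension have disjoint stars. A strict map commutes with $\pi$, so
\begin{equation}\label{sheets}
f^{-1}(U_c)=\bigsqcup_{f(d)=c}U_d.
\end{equation}
In particular, every connected subset of $f^{-1}(U_c)$ lies in a single $U_d$.

\begin{Prop}\label{local}
For a strict map $f\colon\D\to\C$ the following are equivalent.

(a) $f$ is an immersion.

(b) If $e\ne e'$ and $f(e)=f(e')$, then $\chi_e(z)\ne\chi_{e'}(z)$ for all $z$.

(c) $f$ maps each star $U_d$ homeomorphically onto a closed subset of $U_{f(d)}$.
\end{Prop}

\begin{proof}
Lemma \ref{unique} shows that (a) implies (b), and (c) clearly implies (a). Assume (b) and put $c=f(d)$.

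Let $y,y'\in U_d$ have the same image. Their trails reach $d$ after the same number $m$ of steps, and $\pi^my=\pi^my'$ because $f$ is injective on $d$. For $i<m$ we can write $\pi^iy=\chi_e(tz)$ and $\pi^iy'=\chi_{e'}(tz)$ with $f(e)=f(e')$. If $\pi^{i+1}y=\pi^{i+1}y'$, then $\chi_e(z)=\chi_{e'}(z)$, so $e=e'$ and $\pi^iy=\pi^iy'$. By downward induction $y=y'$.

Now let $A$ be closed in $U_d$. To see that $f(A)$ is closed in $U_c$, we show by induction on the dimension of a cell $e$ of $\C$ that $\chi_e^{-1}(f(A))$ is closed in $W_e=\chi_e^{-1}(U_c)$. We have
$$\chi_e^{-1}(f(A))=\varphi_e^{-1}(f(A))\ \cup\bigcup_{f(e')=e}\chi_{e'}^{-1}(A).$$
The first set on the right is closed in $W_e$ by induction. Let $W$ be a component of $W_e$; it is open in $B_e$. By \eqref{sheets}, each $\chi_{e'}(W)$ is contained in $U_d$ or disjoint from it. It is contained in $U_d$ for at most one $e'$, by (b) and the injectivity of $f$ on $U_d$. So the union over $e'$ meets each $W$ in a relatively closed set, and is therefore closed in $W_e$.
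\end{proof}

Thus every immersion is a topological immersion. This was proved in \cite{MS2} for locally compact $\Delta$-complexes. The next lemma is the source of all the finiteness that we need.

\begin{Lem}\label{witness}
Every compact set $K\subseteq U_c$ has a finite subset $F$ with the following property. For every immersion $f\colon\D\to\C$ and every cell $d$ over $c$, if $F\subseteq f(U_d)$, then $K\subseteq f(U_d)$.
\end{Lem}

\begin{proof}
The set $K$ meets finitely many cells $e$. For each of them, the compact set $\chi_e^{-1}(K)$ meets finitely many components $W$ of $\chi_e^{-1}(U_c)$. Whenever $W\cap\chi_e^{-1}(K)$ contains an interior point of $B_e$, choose one such point $z_W$ and put $\chi_e(z_W)$ into $F$.

Suppose that $F\subseteq f(U_d)$, and let $x=\chi_e(z)\in K$ with $z$ interior and $z\in W$. There is a cell $e'$ over $e$ with $\chi_{e'}(z_W)\in U_d$. By \eqref{sheets}, $\chi_{e'}(W)\subseteq U_d$, so $x=f(\chi_{e'}(z))\in f(U_d)$.
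\end{proof}

\section{Boundary paths}

In this section and the next, $\F$ is the class of all immersions into $\C$, and we write $\Pi(\C)$ and $L(\C,v)$ for $\Pi_\F(\C)$ and $L_\F(\C,v)$.

A \emph{cell path} is a path $\chi_c\beta$, where $\beta$ is a path in $B_c$ starting at an interior point. Its lifts are the paths $\chi_d\beta$ with $f(d)=c$. Hence it lifts at every point over its initial point, and its class depends only on $c$ and the ends of $\beta$. A product $\delta$ of cell paths is called \emph{descending}. It satisfies $\delta\delta^{-1}\approx1$.

Choose $z_c\in\bd B_c$ for each cell of positive dimension, with $z_c=-1$ for $1$-cells. We define a descending path $\delta_x$ from each point $x$ to a vertex, by recursion on dimension. It is constant if $x$ is a vertex. If $x=\chi_c(z)$ with $z$ interior, it is the image of the segment $[z,z_c]$ followed by $\delta_{\varphi_c(z_c)}$. The end of this path is the \emph{root} $\alpha(c)$ of $c$. In the domain of an immersion we take $z_d=z_{f(d)}$. Then $\delta_y$ is a lift of $\delta_{f(y)}$. Since paths act injectively, distinct cells over $c$ have distinct roots.

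Following \cite{MS1,MS2}, let $\Gamma_\C$ be the graph obtained from $\C^1$ by adding a loop, again denoted by $c$, at $\alpha(c)$ for each cell $c$ of dimension at least $2$. All edges have formal inverses. Edge paths in $\Gamma_\C$ are called \emph{generalized paths}. Each generalized path $w$ has a realization $|w|$ in $\C$: put $|c|=\chi_c$ for a $1$-cell, and $|c|=\delta_x^{-1}\delta_x$ with $x\in c$ for a higher cell. The latter fixes the roots of the cells over $c$ and is undefined elsewhere, so its class does not depend on $x$. An immersion induces a graph immersion $\Gamma_\D\to\Gamma_\C$. At any vertex, $w$ lifts to $\Gamma_\D$ if and only if $|w|$ lifts to $\D$, and the two lifts have the same end.

\begin{Lem}\label{words}
Let $p$ be a continuous path in $\C^n$ from $x$ to $x'$, and put $\hat p=\delta_x^{-1}p\,\delta_{x'}$. Then $\hat p\approx|w|$ for some generalized path $w$ in $\Gamma_{\C^n}$.
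\end{Lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The conclusion is preserved when paths are multiplied, reversed, or replaced by equivalent ones, since $\delta_x\delta_x^{-1}\approx1$.

First let $p=\chi_e\beta$ be a cell path. By induction we may assume $\dim e=n$. If $n=1$, then $\hat p$ is equivalent to $|e|$ or to $|ee^{-1}|$. If $n\ge2$ and $\beta$ ends at an interior point, then $\hat p\approx|e|$. If $n\ge2$ and $\beta$ ends at $z'\in\bd B_e$, choose a path $\eta$ in $\bd B_e$ from $z_e$ to $z'$. We may replace $\beta$ by the segment $[\beta(0),z_e]$ followed by $\eta$. Then $\hat p\approx|e|\,\widehat{\varphi_e\eta}$, and the induction hypothesis applies to $\varphi_e\eta$. So the lemma holds for descending paths.

In general, after subdividing we may assume that $p$ lies in a star $U_c$. For $a\in U_c$, let $\varepsilon_a$ be the descending path in $U_c$ that follows radii from $a$ to $\pi(a),\pi^2(a),\dots$ until it reaches $c$, and then runs straight to $o_c$. For a cell $d$ over $c$, the path $\varepsilon_a^{-1}$ lifts at $o_d$ if and only if $a\in f(U_d)$. Take $F$ from Lemma \ref{witness} for $K=p(I)$. We claim that
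$$p\approx\varepsilon_x\Big(\prod_{a\in F}\varepsilon_a^{-1}\varepsilon_a\Big)\varepsilon_{x'}^{-1}.$$
Indeed, let $y\in U_d$ lie over $x$. By \eqref{sheets} and Proposition \ref{local}(c), the left side lifts at $y$ if and only if $K\subseteq f(U_d)$. The right side lifts at $y$ if and only if $F\cup\{x'\}\subseteq f(U_d)$. These conditions are equivalent, and both lifts end at the point of $U_d$ over $x'$. This proves the claim, and the lemma follows from the descending case.
\end{proof}

\begin{Lem}\label{sphere}
Let $c$ be a cell of dimension $n\ge2$. There is a loop $\gamma$ in $\bd B_c$, based at $z_c$, with the following property. For every immersion into $\C$ and every $y$ over $\varphi_c(z_c)$, the map $\varphi_c$ has a lift taking $z_c$ to $y$ if and only if $y\cdot\varphi_c\gamma=y$.
\end{Lem}

\begin{proof}
Write $\varphi=\varphi_c$. If $n=2$, let $\gamma$ run once around the circle. Assume $n\ge3$. The condition is necessary for any $\gamma$. Call a compact path-connected set $A\subseteq\bd B_c$ \emph{testable at} $a\in A$ if there is a loop $\gamma$ in $A$, based at $a$, such that whenever $\varphi\gamma$ lifts through an immersion at a point $y$, the map $\varphi|_A$ has a lift taking $a$ to $y$. This property does not depend on $a$: for a path $\eta$ in $A$ from $a'$ to $a$, use $\eta\gamma\eta^{-1}$ and Lemma \ref{unique}. It suffices to show that $\bd B_c$ is testable.

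If $\varphi(A)$ lies in a star, then $A$ is testable. Take $F$ from Lemma \ref{witness} for $K=\varphi(A)$, and let $\gamma$ pass through a preimage of each point of $F$. A lift of $\varphi\gamma$ lies in a single $U_d$. Hence $\varphi(A)\subseteq f(U_d)$, and $(f|_{U_d})^{-1}\varphi|_A$ is the required lift.

If $A,A'$ are testable and $A\cap A'$ is nonempty and connected, then $A\cup A'$ is testable. Take test loops $\gamma,\gamma'$ based at $a\in A\cap A'$, and suppose that $\varphi(\gamma\gamma')$ lifts at $y$. Then $\varphi|_A$ lifts with $a\mapsto y$, so $y\cdot\varphi\gamma=y$. Hence $\varphi\gamma'$ lifts at $y$, and so does $\varphi|_{A'}$. The two lifts agree on $A\cap A'$ by Lemma \ref{unique}, and can be pasted.

Identify a closed hemisphere of $\bd B_c$ with a cube. All sufficiently small boxes in the cube are mapped into stars, and the two halves of any box have connected intersection. Repeated bisection shows that the hemisphere is testable. Finally, two opposite hemispheres meet in $S^{n-2}$, which is connected.
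\end{proof}

Let $c$ be a cell of dimension $n\ge2$, and put $\delta=\delta_{\varphi_c(z_c)}$. A \emph{boundary path} of $c$ is a closed generalized path $\bp(c)$ in $\Gamma_{\C^{n-1}}$, based at $\alpha(c)$, such that for every immersion into $\C$ and every vertex $u$ over $\alpha(c)$,
\begin{equation}\label{B}
u\cdot|\bp(c)|=u\iff\varphi_c\text{ has a lift $\tilde\varphi$ with }\tilde\varphi(z_c)\cdot\delta=u.
\end{equation}

\begin{Prop}\label{bpexists}
Every cell of dimension at least $2$ has a boundary path.
\end{Prop}

\begin{proof}
Take $\gamma$ from Lemma \ref{sphere}. By Lemma \ref{words}, $\delta^{-1}(\varphi_c\gamma)\delta\approx|w|$ for some $w$ in $\Gamma_{\C^{n-1}}$. This fixes $u$ exactly when $u\cdot\delta^{-1}$ is defined and is fixed by $\varphi_c\gamma$. So $w$ satisfies \eqref{B}.
\end{proof}

\section{Classification of immersions}

Fix a boundary path for each cell of dimension at least $2$. Let $\IC(\C)$ be the quotient of the free inverse category on $\Gamma_\C$ (see \cite{MM}) by the relations
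$$c^2=c,\qquad c=c\,\bp(c)\qquad(\dim c\ge2).$$
An action of the free inverse category is the same thing as a graph immersion $\Gamma\to\Gamma_\C$. The relations say that each edge over a cell $c$ of dimension at least $2$ is a loop, and that $\bp(c)$ lifts to a closed path at its base. We call such a graph immersion \emph{admissible}.

\begin{Prop}\label{realize}
The admissible graph immersions are, up to isomorphism, exactly the maps $\Gamma_\D\to\Gamma_\C$ induced by immersions $\D\to\C$.
\end{Prop}

\begin{proof}
If $d$ lies over $c$, then $\varphi_d$ is a lift of $\varphi_c$ as in \eqref{B}, with $u=\alpha(d)$. So $\Gamma_\D$ is admissible.

Conversely, let $\Gamma$ be admissible, and let $\Gamma^n$ be its part over $\Gamma_{\C^n}$. We construct immersions $f\colon\D^n\to\C$ with $\Gamma_{\D^n}=\Gamma^n$, each extending the previous one. Take $\D^1=\Gamma^1$, which satisfies Proposition \ref{local}(b). Suppose that $n\ge2$ and that $\D^{n-1}$ has been constructed. Consider an edge of $\Gamma$ over an $n$-cell $c$, based at $u$. The path $\bp(c)$ lifts to a closed path at $u$ in $\Gamma^{n-1}$. So \eqref{B} provides a lift $\tilde\varphi\colon\bd B_c\to\D^{n-1}$. Attach an $n$-cell $d$ along $\tilde\varphi$ and extend $f$ by $f\chi_d=\chi_c$. The root of $d$ is $u$. Doing this for all such edges gives $\D^n$, and $\Gamma_{\D^n}=\Gamma^n$.

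Suppose that $\chi_d(z)=\chi_{d'}(z)$ for new cells $d,d'$ over $c$. If $z$ is interior, then $d=d'$. Otherwise $\varphi_d=\varphi_{d'}$ by Lemma \ref{unique}, so $d$ and $d'$ have the same root. They then come from the same edge, because $\Gamma\to\Gamma_\C$ is an immersion. Thus Proposition \ref{local}(b) holds for $\D^n$. It therefore also holds for $\D=\bigcup_n\D^n$, with the weak topology.
\end{proof}

\begin{Thm}\label{pres}
For every $CW$-complex $\C$, the map $w\mapsto|w|$ is an isomorphism from $\IC(\C)$ onto the full subcategory of $\Pi(\C)$ on the vertices. In particular, $L(\C,v)$ is the loop monoid of $\IC(\C)$ at $v$, whatever roots and boundary paths are chosen. If $\C$ has one vertex, with $A$ its set of $1$-cells and $P$ its set of higher cells, then
$$L(\C,v)\cong Inv\langle A\cup P\mid\rho^2=\rho,\ \rho=\rho\,\bp(\rho)\ (\rho\in P)\rangle.$$
\end{Thm}

\begin{proof}
By Proposition \ref{realize}, coterminal generalized paths have equivalent realizations if and only if they act alike in every action of $\IC(\C)$. By Proposition \ref{schein}(d), this means that they are equal in $\IC(\C)$. Surjectivity follows from Lemma \ref{words}, since every path lies in some skeleton.
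\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $\C$ be any $CW$-complex and $v$ a vertex of $\C$.

(a) An immersion $f\colon\D\to\C$ with $f(u)=v$ induces an isomorphism from $L(\D,u)$ onto the closed inverse submonoid $H(f,u)$ of $L(\C,v)$.

(b) Every closed inverse submonoid of $L(\C,v)$ equals $H(f,u)$ for some immersion $f\colon\D\to\C$ with $\D$ connected.

(c) Let $f\colon\D\to\C$ and $f'\colon\D'\to\C$ be immersions of connected complexes with $f(u)=f'(u')=v$. There is an immersion $g\colon\D\to\D'$ with $f'g=f$ and $g(u)=u'$ if and only if $H(f,u)\subseteq H(f',u')$.

Consequently the pair $(f,u)$ in (b) is unique up to equivalence, and two immersions as in (c) are equivalent if and only if $H(f,u)$ and $H(f',u')$ are conjugate in $L(\C,v)$.
\end{Thm}

\begin{proof}
(a) Let $h\colon\mathcal E\to\D$ be an immersion. Then $fh$ is an immersion. Let $\psi$ be a map from a connected space to $\D$. By Lemma \ref{unique}, a lift of $f\psi$ through $fh$ is a lift of $\psi$ through $h$ as soon as it is one at a single point. This has two consequences. First, for coterminal paths $p,q$ in $\D$, the relation $fp\approx fq$ implies $p\approx q$. Second, the lift of $\bp(f(d))$ at $\alpha(d)$ satisfies \eqref{B} for $d$, so we may take it as $\bp(d)$.

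With this choice, $f$ sends the relations of $\IC(\D)$ to relations of $\IC(\C)$. By Theorem \ref{pres} it induces a homomorphism $f_*\colon L(\D,u)\to L(\C,v)$, which is injective by the first consequence. Its image consists of the generalized paths that lift to closed paths at $u$, so it is $H(f,u)$. We note that $f_*(p)=fp$ for every continuous loop $p$ at $u$. Indeed, $fp\approx|w|$ for some $w$, and the lift $\tilde w$ of $w$ at $u$ satisfies $|\tilde w|\approx p$.

(b) By Theorem \ref{pres} and Proposition \ref{schein}(b), the submonoid is a stabilizer in a transitive action of $\IC(\C)$. By Proposition \ref{realize}, this is the action on $\Gamma_\D$ for some immersion $\D\to\C$. Transitivity makes $\D^1$, and hence $\D$, connected.

(c) Necessity is clear. Given the inclusion, take $g$ from Lemma \ref{function}. For a cell $d$ of $\D$, let $d'$ be the cell containing $g(o_d)$. On each radius of the ball, $g\chi_d$ and $\chi_{d'}$ are continuous lifts of the same path, starting at the same point. So $g\chi_d=\chi_{d'}$, and $g$ is strict. It is locally injective because $f'g=f$.

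Parts (b) and (c) say that immersions are classified by the set of all closed inverse submonoids. The last assertion follows as at the end of Section 2.
\end{proof}

The finiteness results of \cite[Theorem 5.7]{MS1} also carry over. The procedure in (b) below is a form of Stephen's expansion and folding process \cite{stephen}. It treats the boundary paths as given data.

\begin{Thm}\label{alg}
(a) Let $f\colon\D\to\C$ be an immersion with $\D$ connected, and let $u$ be a vertex of $\D$. Then $H(f,u)$ is finitely generated if and only if $\D$ has finitely many cells.

(b) Fix a finite complex $\C$ with its boundary paths. Given a finite set $Z$ of closed generalized paths at $v$, the graph $\Gamma_\D$ of the immersion corresponding to $\langle Z\rangle^\omega$ can be constructed in polynomial time. The word problem of $L(\C,v)$, and membership in $\langle Z\rangle^\omega$, are decidable in polynomial time.
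\end{Thm}

\begin{proof}
(a) Suppose that $\D$ is finite, and choose a generalized path $t_a$ from $u$ to each vertex $a$, with $t_u$ empty. Every closed generalized path at $u$ lies above a product of paths $t_aet_b^{-1}$, where $e$ is an edge of $\Gamma_\D$ from $a$ to $b$. So the images of these finitely many paths generate $H(f,u)$.

Conversely, the lifts at $u$ of finitely many generators lie in a finite connected subcomplex $\D_0$. Then $H(f|_{\D_0},u)=H(f,u)$, so $\D_0$ and $\D$ are equivalent by Theorem \ref{main}.

(b) Start with a wedge of cycles spelling the members of $Z$, regarded as a graph over $\Gamma_\C$. For $n=\dim\C,\dots,3,2$ in turn, treat every edge over an $n$-cell $c$ as follows: identify its ends, and attach there a cycle spelling $\bp(c)$. New edges lie over cells of dimension less than $n$. Each round multiplies the number of edges by at most a constant, so the resulting graph has size linear in the total length of $Z$. Now fold it, in the sense of \cite{stall}, to a graph immersion $\Gamma\to\Gamma_\C$.

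Folding preserves loops and closed paths. Hence $\Gamma$ is admissible, and its base vertex is fixed by $Z$. The initial wedge maps to every admissible graph with a vertex fixed by $Z$, and each step preserves this property. So the stabilizer of the base vertex is exactly $\langle Z\rangle^\omega$. Membership is tested by reading a word in $\Gamma$. By Proposition \ref{schein}(d), $m\le n$ if and only if $mn^{-1}\in\langle mm^{-1}\rangle^\omega$, which solves the word problem.
\end{proof}

\section{Classification of topological immersions}

We now dispense with cells. Let $X$ be a regular space, and let $\T$ be the class of topological immersions into $X$ whose domains are regular and locally path-connected. The domains include all $CW$-complexes and all manifolds.

Call a closed inverse submonoid $H$ of $L_\T(X,x)$ \emph{geometric} if it has the following property. For every path $p$ from $x$ with $pp^{-1}\in H$, there are an open set $V$ and a locally path-connected subspace $S$, with $p(1)\in S\subseteq V$, such that for all loops $\gamma$ in $V$ based at $p(1)$,
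$$p\gamma p^{-1}\in H\iff\gamma\text{ lies in }S.$$

\begin{Thm}\label{top}
For every regular space $X$ and every $x\in X$, the class $\T$ is classified by the geometric closed inverse submonoids of $L_\T(X,x)$.
\end{Thm}

\begin{proof}
Let $f\colon Y\to X$ be in $\T$. For an open set $V$ containing $f(y)$, let $N(y,V)$ be the path component of $y$ in $f^{-1}(V)$. These open sets form a neighborhood base at $y$. To see this, let $O$ be an open neighborhood of $y$ on which $f$ is an embedding. Choose an open $O'$ with $y\in O'\subseteq\overline{O'}\subseteq O$, and an open $V$ with $O\cap f^{-1}(V)=O'$. Then $O'$ is open and closed in $f^{-1}(V)$, so $N(y,V)\subseteq O'$.

For this $V$, the subspace $S=f(N(y,V))$ is locally path-connected, and a loop in $V$ based at $f(y)$ fixes $y$ if and only if it lies in $S$. So all stabilizers are geometric. The function $g$ of Lemma \ref{function} maps $N(y,V)$ into $N(g(y),V)$ for all $y$ and $V$, so it is continuous.

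It remains to realize a given geometric $H$. Choose a transitive action of $\Pi_\T(X)$, written $y*p$, and a point $y_0$ with stabilizer $H$. Let $Y$ be the set of points of the action and $f\colon Y\to X$ the projection. Put
$$N(y,V)=\{y*p: p\text{ is a path in $V$ from $f(y)$ that acts on $y$}\}.$$
For fixed $V$ these sets partition $f^{-1}(V)$, and $N(y,V\cap V')\subseteq N(y,V)\cap N(y,V')$. So they form a base for a topology in which $f$ is continuous.

Fix $y\in Y$. As $H$ is geometric, there are $V$ and $S$ such that a loop in $V$ at $f(y)$ fixes $y$ exactly when it lies in $S$. Passing to a path component, we may assume that $S$ is path-connected. A path $p$ in $V$ from $f(y)$ acts on $y$ if and only if $pp^{-1}$ fixes $y$, that is, if and only if $p$ lies in $S$. If $p,p'$ are two such paths with the same end, then $pp'^{-1}$ fixes $y$, so $y*p=y*p'$. Thus $f$ maps $N(y,V)$ bijectively onto $S$. For $y'\in N(y,V)$, it also follows that a path in $V$ from $f(y')$ acts on $y'$ exactly when it lies in $S$. Hence, for open $V'$ with $f(y')\in V'\subseteq V$, the set $f(N(y',V'))$ is a path component of $S\cap V'$, and is open in $S$. So $f$ maps $N(y,V)$ homeomorphically onto $S$. In particular, $Y$ is locally path-connected and $f$ is a topological immersion.

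Points in different fibres have disjoint neighborhoods. If $y'\ne y$ lies in the fibre of $y$, then $N(y',V)$ and $N(y,V)$ are disjoint for $V$ as above. So $Y$ is Hausdorff. If $V_1,V_2$ are open and $f(y)\in V_1\subseteq\overline{V_1}\subseteq V_2$, then the closure of $N(y,V_1)$ lies in $N(y,V_2)$, because the latter is closed in $f^{-1}(V_2)$. So $Y$ is regular, and $f\in\T$.

Finally we compare the two actions on $Y$. If $y*p$ is defined, then $t\mapsto y*p|_{[0,t]}$ is a lift of $p$, continuous by the definition of the topology. Conversely, a continuous lift can be cut into pieces, each lying in one of the embedded sets $N(y,V)$ above. The projection of such a piece lies in the corresponding $S$, so it takes the initial point of the piece to its end under $*$. Hence the actions coincide. Therefore $Y$ is path-connected and $H(f,y_0)=H$.
\end{proof}

For compact domains there is a classification with a purely algebraic condition. A \emph{Peano continuum} is a nonempty compact, connected, locally connected metrizable space. Such spaces are locally path-connected, and by the Hahn--Mazurkiewicz theorem they are exactly the Hausdorff continuous images of $I$ \cite[Section 31]{willard}.

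Let $X$ be any Hausdorff space and $\U$ an open cover of $X$. Let $\PU$ be the class of continuous maps $f\colon Y\to X$ such that $Y$ is a Peano continuum and $f$ is injective on every component of $f^{-1}(U)$, for all $U\in\U$. These maps are topological immersions. Conversely, every topological immersion $f$ of a Peano continuum $Y$ lies in some $\PU$. Indeed, each fibre $f^{-1}(a)$ is finite, so its points have disjoint open neighborhoods $O_i$ on which $f$ is injective. The sets $U_a=X\setminus f(Y\setminus\bigcup O_i)$ form the required cover.

\begin{Thm}\label{peano}
For every Hausdorff space $X$, open cover $\U$ and point $x\in X$, the class $\PU$ is classified by the finitely generated closed inverse submonoids of $L_{\PU}(X,x)$.
\end{Thm}

\begin{proof}
The function $g$ of Lemma \ref{function} is continuous, because a surjective path $I\to Y$ is a quotient map. It remains to identify the stabilizers. If $p$ is a path in $U\in\U$, then $f$ embeds the image of any lift of $p$. Therefore
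\begin{equation}\label{small}
p\le p'\quad\text{if $p,p'$ are coterminal paths in $U$ and }p'(I)\subseteq p(I).
\end{equation}
In particular, $p\le1$ for every loop $p$ in $U$.

Let $\gamma$ be a path from $x$, write $\gamma_t=\gamma|_{[0,t]}$, and let $F$ be a finite subset of $\ker\gamma=\{(s,t):\gamma(s)=\gamma(t)\}$. Put
$$G(\gamma,F)=\langle\gamma\gamma^{-1},\ \gamma_s\gamma_t^{-1}:(s,t)\in F\rangle^\omega.$$
Every finitely generated closed inverse submonoid has this form: concatenate the generators, and pair $0$ with the time at which each one ends. We shall realize $G(\gamma,F)$ by folding $I$.

For an equivalence relation $R\subseteq\ker\gamma$ and $U\in\U$, let $R_U$ be the least equivalence relation on $\gamma^{-1}(U)$ that contains the restriction of $R$ and relates any two points of a component of $\gamma^{-1}(U)$. Call $R$ \emph{folded} if $R_U\cap\ker\gamma\subseteq R$ for all $U$. The relation $\ker\gamma$ is folded, and so is any intersection of folded relations. Let $R$ be the least folded relation containing $F$.

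The relation $R$ is closed. For if $(s_k,t_k)\in R$ tends to $(s,t)$, then $\gamma(s)=\gamma(t)$ lies in some $U$. For large $k$, the points $s_k$ and $t_k$ lie in the components of $s$ and $t$ in $\gamma^{-1}(U)$. So $(s,t)\in R_U\cap\ker\gamma\subseteq R$. Consequently $Y=I/R$ is Hausdorff, and is a Peano continuum. Write $\gamma=f\lambda$, where $\lambda\colon I\to Y$ is the quotient map, and put $y=\lambda(0)$. The $R_U$-classes are open and $R$-saturated, and their images are connected. These images are therefore the components of $f^{-1}(U)$, and $f$ is injective on each since $R$ is folded. Thus $f\in\PU$, and clearly $G(\gamma,F)\subseteq H(f,y)$.

For the reverse inclusion, choose an action of $\Pi_{\PU}(X)$ and a point $q$ with stabilizer $G(\gamma,F)$. Define $\theta(t)=q*\gamma_t$. The segment of $\gamma$ from $s$ to $t$, in either direction, takes $\theta(s)$ to $\theta(t)$. Also $F\subseteq\ker\theta\subseteq\ker\gamma$. If $(s,t)\in(\ker\theta)_U$, then some product $p$ of segments of $\gamma$, lying in $U$, takes $\theta(s)$ to $\theta(t)$. If moreover $\gamma(s)=\gamma(t)$, then $p\le1$, so $\theta(s)=\theta(t)$. Thus $\ker\theta$ is folded, and $\theta=\bar\theta\lambda$ for a function $\bar\theta$ on $Y$.

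Let $\beta$ be a path in $f^{-1}(U)$. The compact set $\lambda^{-1}(\beta(I))$ is covered by finitely many closed intervals contained in a single $R_U$-class. Traverse these intervals, linking them by chains in that class. We obtain a product $p$ of segments of $\gamma$ that lies in $U$, is coterminal with $f\beta$, contains the image of $f\beta$, and takes $\bar\theta(\beta(0))$ to $\bar\theta(\beta(1))$. By \eqref{small}, $f\beta$ also takes $\bar\theta(\beta(0))$ to $\bar\theta(\beta(1))$. By subdivision this holds for every path $\beta$ in $Y$. Applied to loops at $y$, it gives $H(f,y)\subseteq G(\gamma,F)$.

Finally, let $f\colon Y\to X$ be any member of $\PU$, with $f(y)=x$. Choose a surjective path $\lambda$ in $Y$ from $y$, and put $\gamma=f\lambda$. Then $\ker\lambda$ is compact and folded. Each $(s,t)\in\ker\lambda$ has a neighborhood $J_s\times J_t$, where $J_s,J_t$ are intervals mapped by $\gamma$ into a common $U\in\U$. Any folded relation containing $(s,t)$ contains $\ker\lambda\cap(J_s\times J_t)$. By compactness, $\ker\lambda$ is the least folded relation containing some finite set $F$. So $f$ is the map constructed above, and $H(f,y)=G(\gamma,F)$ is finitely generated.
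\end{proof}

The last two theorems have features that Theorem \ref{main} does not: a local condition in one case, and a cover in the other. We show that beyond dimension one they cannot be removed by a better choice of monoid.

\begin{Thm}\label{sharp}
Let $\C$ be a connected $CW$-complex and $x\in\C$.

(a) If $\dim\C\le1$, then $\T$ is classified by all the closed inverse submonoids of $L_\T(\C,x)$.

(b) Suppose that $\dim\C\ge2$. Consider any class of pointed topological immersions into $(\C,x)$, with path-connected domains, that includes all those whose domains are finite complexes of dimension at most $2$. Two members of this class have no least upper bound with respect to $\preceq$. Hence there is no inverse monoid whose closed inverse submonoids, or whose finitely generated ones, are order isomorphic to this class modulo equivalence.
\end{Thm}

\begin{proof}
(a) We show that the stabilizers in any action of $\Pi_\T(\C)$ are geometric; Proposition \ref{schein}(b) and Theorem \ref{top} then apply. Let $q$ be a point of an action, lying over $a\in\C$. Choose an open neighborhood $V$ of $a$ that is a union of half-open intervals issuing from $a$ and otherwise disjoint, or $V=\{a\}$ if $\C$ is a point. Any $f\in\T$ is injective on each path component of $f^{-1}(V)$, since two points of such a component are joined by an arc, and a locally injective path in a tree is injective. So \eqref{small} holds for paths in $V$.

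Let $S$ be the union of the images of the paths in $V$ that act on $q$. It is a union of initial parts of the intervals, so it is locally path-connected. A loop in $V$ that fixes $q$ lies in $S$. Conversely, a loop $\gamma$ in $S$ based at $a$ enters finitely many intervals and reaches a farthest point in each. So its image is covered by finitely many paths $p_i$ in $V$ that act on $q$. By \eqref{small}, $\gamma\ge\prod p_ip_i^{-1}$, and hence $\gamma$ fixes $q$.

(b) Choose a closed $2$-disk embedded in $\C$, and an arc $T$ from $x$, possibly a single point, that meets the disk only in its last point. Passing to a smaller disk, we may identify the disk with $[0,1]\times[-1,1]$ and that point with $(0,0)$. Consider the arcs
$$A=T\cup\{(t,0):0<t\le1\},\qquad A'=T\cup\{(t,t\sin(\pi/t)):0<t\le1\},$$
both based at $x$. They meet in $T$ and in the points $a_k=(1/k,0)$ for $k\ge1$.

Put $r_k=2/(2k+1)$. Form $Y_k$ from $T\cup([0,r_k]\times[-1,1])$ by attaching the remaining parts of $A$ and $A'$ as two disjoint arcs, at $(r_k,0)$ and $(r_k,\pm r_k)$ respectively. This is a finite $2$-complex, and its natural map to $\C$ is a topological immersion. Both $A$ and $A'$ lift to $Y_k$, and their lifts differ at $a_k$, since $1/k>r_k$.

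Suppose that $A$ and $A'$ have a least upper bound $J\to\C$. Their lifts to $J$ agree on $T$, and in particular at $(0,0)$. By local injectivity they agree at $a_k$ for all large $k$. But $J\preceq Y_k$, so by Lemma \ref{unique} their lifts to $Y_k$ also agree at $a_k$. This is a contradiction. The last assertion follows because $\langle H\cup K\rangle^\omega$ is a least upper bound of $H$ and $K$, and is finitely generated if they are.
\end{proof}

\section{Examples and special cases}

We return to immersions of $CW$-complexes. Covers and the fundamental group appear in the general theory just as they do for $2$-complexes in \cite{MS1}.

\begin{Thm}\label{cover}
Let $\C$ be a connected $CW$-complex with a vertex $v$.

(a) An immersion $f\colon\D\to\C$, with $\D$ connected and $f(u)=v$, is a covering if and only if $H(f,u)$ contains all idempotents of $L(\C,v)$.

(b) The greatest group homomorphic image of $L(\C,v)$ is $\pi_1(\C,v)$.
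\end{Thm}

\begin{proof}
(a) The idempotents are the elements $pp^{-1}$. So the condition says that every path from $v$ lifts at $u$. Since $\D$ is connected, this is equivalent to every path lifting at every point over its initial point, which is true for coverings. Conversely, if it holds, then $f$ is onto, and lifting the paths $\varepsilon_a^{-1}$ from the proof of Lemma \ref{words} gives $f(U_d)=U_{f(d)}$. By \eqref{sheets} and Proposition \ref{local}, every star is evenly covered.

(b) The universal cover is an immersion, so equivalent loops are homotopic. This gives a surjective homomorphism $L(\C,v)\to\pi_1(\C,v)$. The elements that become trivial in the greatest group image form the closed inverse submonoid $K$ generated by the idempotents. By (a), the immersion corresponding to $K$ is a covering. Null-homotopic loops therefore lift to loops in it, and so belong to $K$.
\end{proof}

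\begin{Rem}
Theorem \ref{pres} recovers the monoids of \cite{MS1} and \cite{MS2}. If a $2$-cell is attached along an edge path, that path satisfies \eqref{B}. For a simplex $[v_0,\dots,v_n]$ with $n\ge3$, take $z_c=v_0$. The word used in \cite{MS2} fixes $u$ exactly when the facets containing $v_0$ lift at $u$, and the remaining facet lifts at the end of the lifted edge $[v_0,v_1]$. By Lemma \ref{unique}, the lifts of the facets containing $v_0$ agree on their intersections. Their union meets the remaining facet in a connected set containing $v_1$, so the last lift fits as well. Thus this word also satisfies \eqref{B}.
\end{Rem}

\begin{Rem}
In Theorem \ref{main}, conjugacy must be taken in $L(\C,v)$, as it is in \cite{MS2}, rather than in the larger monoid of labels used in the last sentence of \cite[Theorem 5.6]{MS1}. For example, let $\C$ be a directed cycle with two edges, both labeled $a$. The inclusions of the two edges are inequivalent. They correspond to $\{1,aa^{-1}\}$ and $\{1,a^{-1}a\}$, which are conjugate in the free inverse monoid on $a$.
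\end{Rem}

\begin{Ex}
Let $\C$ consist of a vertex, a loop $a$, and a $2$-cell $\rho$ attached by any continuous loop $\varphi$ based at the vertex. The loop may cross the vertex infinitely often and may turn around inside the edge. Lift it to the universal cover $\mathbb R$ of the circle, starting at $0$. Let $k$ be the end of the lift, and $[-i,j]$ the least interval with integer ends containing its image. Then $\varphi$ lifts at a vertex $u$ exactly when $u\cdot a^{-i}$ and $u\cdot a^j$ are defined, and the lift ends at $u\cdot a^k$. Hence
$$L(\C,v)\cong Inv\langle a,\rho\mid\rho^2=\rho,\ \rho=\rho\,a^{-i}a^{i+j}a^{k-j}\rangle.$$
\end{Ex}

\begin{Ex}
Give $\mathbb{RP}^\infty$ its usual structure, with a vertex, a loop $a$, and one cell $\rho_n$ in each dimension $n\ge2$. Root all cells at the first coordinate vector. Then $\bp(\rho_2)=a^2$. For $n\ge3$, the attaching map of $\rho_n$ lifts at $u$ exactly when its two hemispheres lift, at $u$ and at $u\cdot a$. So we may take
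$$\bp(\rho_n)=\rho_{n-1}\,a\,\rho_{n-1}\,a^{-1}.$$
A connected admissible graph containing some $\rho_n$ has a vertex fixed by $a^2$, and so has one or two vertices. Thus a connected complex of dimension at least $2$ immersed in $\mathbb{RP}^\infty$ is $\mathbb{RP}^k$ or $S^k$ with $2\le k\le\infty$, or a closed hemisphere of $S^k$ with $2\le k<\infty$. In each case the immersion is unique up to equivalence. This extends the list given in \cite{MS1} for the projective plane.
\end{Ex}

\end{document}
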